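\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\DeclareMathOperator{\Tel}{Tel}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}

\title{On Phantom Maps out of Loop Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

A map out of a CW complex is a phantom map if it is null homotopic on
every skeleton. Essential phantom maps were discovered by Adams and
Walker \cite{AW} and by Gray \cite{G66}, who found uncountably many from
$\mathbb{C}P^\infty$ to $S^3$. McGibbon and Roitberg \cite{MR} proved
that a space $X$ of finite type admits no essential phantom map to a
target of finite type precisely when some map
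\[
\Sigma X\to \bigvee_\alpha S^{n_\alpha}
\]
is a rational homology equivalence. Such a map in the opposite direction
always exists. The difficulty lies in mapping out of an infinite complex.

McGibbon \cite{M} asked what happens when $X=\Omega K$ and $K$ is a
finite complex. Can there be an essential phantom map from $\Omega K$ to
a target of finite type? Is there always a rational equivalence from
$\Omega K$ to a product of spheres and loop spaces of spheres? When $K$
is a suspension, the James splitting \cite{J} breaks $\Sigma\Omega K$
into finite complexes and rules out phantom maps. Gray
\cite[Theorem~3]{G} extended this splitting to co-H spaces. It does not
extend to all $K$, since $\Omega Sp(2)$ is stably indecomposable
\cite{Ho}. For that reason some hypothesis on the target is needed
\cite{GM}.

The closest earlier work is that of Iriye \cite{I1}; see also the sequel
\cite{I2}. He constructed the rational equivalence when $K$ is rationally
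elliptic, and for arbitrary $K$ after localizing at one prime. An integral
answer requires control of infinitely many primes at once. Decompositions
of $\Omega K$ at large primes give such control for elliptic complexes
\cite{MW} and have been obtained for two-cones \cite{A}. To our knowledge
the question has remained open for a general finite complex. We settle it
here, with no localization and no condition on the rational homotopy type.

Write $Y_n=S^n$ when $n$ is odd and $Y_n=\Omega S^{n+1}$ when $n$ is
even, and let $\iota$ generate $H^n(Y_n;\Z)$.

\begin{theorem}\label{theor1}
Let $K$ be a simply connected finite complex.
\begin{itemize}
\item[(a)] Every phantom map from $\Omega K$ to a space with finitely
generated homotopy groups is null homotopic.
\item[(b)] There is a rational homotopy equivalence
\[
\Omega K\to\prod_{n\geqslant 1}(Y_n)^{r_n},\qquad
r_n=\dim\pi_{n+1}(K)\otimes\Q .
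\]
\end{itemize}
\end{theorem}

The proof applies to any homotopy pullback $Z$ of a diagram
\begin{equation}\label{eq1}
A\longrightarrow B\longleftarrow E
\end{equation}
of connected finite complexes with $B$ simply connected. Examples are
$\Omega K$, the free loop space of $K$, and the homotopy fiber of any map
from a connected finite complex to $K$.

\begin{theorem}\label{theor2}
Let $Z$ be the homotopy pullback of \textup{(\ref{eq1})}.
\begin{itemize}
\item[(a)] For $n\geqslant 1$ and $u\in H^n(Z;\Q)$ there is a map
$g\colon Z\to Y_n$ such that $g^*\iota$ is a nonzero rational number
times $u$.
\item[(b)] There is a rational homology equivalence from $\Sigma Z$ to a
wedge of spheres.
\item[(c)] Every phantom map from $Z$ to a space with finitely generated
homotopy groups is null homotopic.
\end{itemize}
\end{theorem}

Part (a) fails for the double loop space $\Omega^2S^{2n+1}$ when
$n\geqslant 2$, as we recall at the end of section~\ref{sec3}. Both
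theorems come from the next result, which takes the place of the James
splitting.

\begin{theorem}\label{theor3}
Let $Z$ be the homotopy pullback of \textup{(\ref{eq1})}. For every $N$
there are a finite complex $T$ and a map
\[
\Sigma Z\to T
\]
which is injective on $H_i(\,\cdot\,;\Q)$ for $i\leqslant N$.
\end{theorem}

The maps of Theorem~\ref{theor2} also give enough self equivalences to
recover $\Omega K$ from its Postnikov sections $P_n\Omega K$. The
corresponding statement for general spaces of finite type is false
\cite{G66,MM}.

\begin{theorem}\label{theor4}
Let $K$ be a simply connected finite complex. If $X'$ is a connected
space with $P_nX'\simeq P_n\Omega K$ for every $n$, then
$X'\simeq\Omega K$.
\end{theorem}

The method comes from Gray's paper \cite{G}. He desuspends the smash
product of two co-H spaces by taking the telescope of a natural self map.
That map is not idempotent, but in homology it is idempotent up to a
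scalar, and this suffices to identify the telescope. We use the same
device on $\Omega\Sigma U$. Since the telescope is a functor of $U$, it
can be formed fiber by fiber over a base, and no coherent idempotent has
to be produced. This yields a fiberwise desuspension theorem. With it we
map the fiberwise suspension of $E\to B$ into a fiberwise James
construction. The total space of the source is finite, although its fiber
usually is not, so the map lands in a finite stage of the James
filtration. That stage supplies the complex $T$.

All spaces have the homotopy type of CW complexes, and a space is called
finite if it is homotopy equivalent to a finite complex. A homotopy
pullback of (\ref{eq1}) fibers over $A\times E$ with fiber $\Omega B$, so
it is connected and has a CW model with finite skeleta.

The telescopes are constructed in section~\ref{sec1}. They are applied
fiberwise in section~\ref{sec2}, where Theorem~\ref{theor3} is deduced
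from \ref{prop2.3}. Theorems~\ref{theor2} and~\ref{theor1} are proved in
section~\ref{sec3}. Theorem~\ref{theor4} follows from \ref{prop4.3}.

\section{}\label{sec1}

Let $U$ be a simply connected pointed space. For $k\geqslant 1$, regard a
point of $\Omega^k\Sigma^kU$ as a based map
\[
x\colon S^1\wedge S^{k-1}\to U\wedge S^1\wedge S^{k-1}.
\]
Such maps can be multiplied and inverted using the first coordinate of
the source. Fix a based map $d\colon S^1\to S^1$ of degree $2$ and put
$\phi(x)=(1\wedge d\wedge 1)\circ x$. For an integral polynomial
$f(t)=a_0+a_1t+\dots+a_rt^r$ define
\[
f(\phi)(x)=x^{a_0}\cdot(\phi x)^{a_1}\cdots(\phi^rx)^{a_r},
\]
with one choice of bracketing for all $U$ and $k$. This is a based self
map of $\Omega^k\Sigma^kU$, and it induces $f(\phi_*)$ on homotopy
groups. It is natural in $U$ and commutes strictly with the suspension
$x\mapsto x\wedge 1$. It therefore also acts on
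$QU=\operatorname{hocolim}_k\Omega^k\Sigma^kU$, compatibly with the
stabilization
\[
\sigma\colon\Omega\Sigma U\to QU.
\]
For $n\geqslant 1$ set
\[
f_n(t)=n\prod_{w=2}^{n}(t-2^w),\qquad e_n=f_n(\phi),\qquad c_n=f_n(2).
\]
Each $c_n$ is a nonzero integer, and $e_n$ acts on $\pi_*(QU)$ as
multiplication by $c_n$. Unstably, $e_n$ is a quasi-idempotent in a range
of degrees, in the following sense.

\begin{proposition}\label{prop1.1}
Suppose $n\geqslant q$. On $\pi_q(\Omega\Sigma U)\otimes\Q$ the
homomorphism $(e_n)_*$ has the same kernel as $\sigma_*$, and
\[
(e_n)_*^2=c_n(e_n)_*.
\]
Moreover $\sigma_*$ maps this group onto $\pi_q(QU)\otimes\Q$.
\end{proposition}

\begin{proof}
Rationally $\Sigma U$ is a wedge of spheres. Hence
$L=\pi_*(\Omega\Sigma U)\otimes\Q$ is a free graded Lie algebra, and
$\sigma_*$ induces an isomorphism
\[
L/[L,L]\cong\widetilde H_*(U;\Q)\cong\pi_*(QU)\otimes\Q .
\]
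On $\Omega\Sigma U$ the map $\phi$ is a loop map, so $\phi_*$ is a Lie
homomorphism. It is multiplication by $2$ on $L/[L,L]$, and therefore
multiplication by $2^w$ on the $w$th quotient of the lower central
series. In degree $q$ only the quotients with $w\leqslant q$ can be
nonzero. It follows that $f_n(\phi_*)$ annihilates $[L,L]$ in degree $q$.
It acts on $L/[L,L]$ by $c_n\neq0$, so its kernel is exactly $[L,L]$.
Finally $(e_n)_*-c_n$ takes values in $[L,L]$, which gives the equation.
\end{proof}

For $M=\Omega\Sigma U$ or $QU$, let $\Tel(M)$ be the telescope of
\[
M\xrightarrow{e_1}M\xrightarrow{e_2}M\xrightarrow{e_3}\cdots .
\]

\begin{corollary}\label{cor1.2}
The natural map $\Tel(\Omega\Sigma U)\to\Tel(QU)$ is a homotopy
equivalence.
\end{corollary}

\begin{proof}
Both telescopes are simply connected. Since $f_n$ is divisible by $n$,
their homotopy groups are rational vector spaces. These groups are
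therefore the colimits of the groups $\pi_q(M)\otimes\Q$. By
\ref{prop1.1}, $\sigma_*$ is onto at each stage and its kernel dies in
the colimit.
\end{proof}

\section{}\label{sec2}

We now work over a simply connected finite complex $B$. An ex-space is a
fibration over $B$ with a section. The homotopy theory of ex-spaces is
that of pointed spaces with an action of a group model for $\Omega B$,
and there is a corresponding theory of fiberwise spectra \cite{CJ,MS}.
Equivalences, homotopy limits and homotopy colimits are fiberwise. So are
the functors $\Sigma$, $\Omega$, $Q$, $\Sigma^\infty$, rationalization
$P\mapsto P_\Q$, and the Postnikov truncations $\tau_{\leqslant n}$ and
$\tau_{\geqslant n}$. Write $[X,U]_B$ for homotopy classes of ex-maps,
and
\[
\{X,U\}_B=[\Sigma^\infty X,\Sigma^\infty U]_B=[X,QU]_B.
\]
Let $X/B$ denote the total space of $X$ with its section collapsed.

Two finiteness conditions have to be distinguished. We call an ex-space
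\emph{compact} if its total space is finite, and \emph{fiberwise finite}
if its fiber is finite. A compact ex-space $X$ is obtained from its
section by attaching finitely many cells. By induction on these cells,
$[X,-]_B$ and $[\Sigma^\infty X,-]_B$ carry telescopes to colimits. In
particular
\begin{equation}\label{eq2}
[\Sigma^\infty X,(\Sigma^\infty U)_\Q]_B=\{X,U\}_B\otimes\Q .
\end{equation}

\begin{proposition}\label{prop2.1}
Suppose $X$ is compact and the fiber of $U$ is simply connected. For
every $\xi\in\{X,U\}_B$ there is an integer $c\neq0$ such that $c\xi$ is
the stable class of an ex-map $\Sigma X\to\Sigma U$.
\end{proposition}

\begin{proof}
The maps $e_n$ and $\sigma$ are natural, so the constructions of
section~\ref{sec1} apply to $U$ fiberwise. By \ref{cor1.2},
$\Tel(\Omega\Sigma U)\to\Tel(QU)$ is an equivalence of ex-spaces. Since
$X$ is compact, we obtain a bijection
\[
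\operatorname*{colim}_n\,[X,\Omega\Sigma U]_B\longrightarrow
\operatorname*{colim}_n\,\{X,U\}_B,
\]
where both colimits are taken along the $e_n$. On $\{X,U\}_B$ the loop
product is addition. The map $\phi$ is composition with a map of degree
$2$ on a suspension coordinate, which is multiplication by $2$. Thus
$e_n$ acts as $c_n$. Place $\xi$ at the first stage of the second
colimit. For some $n$ there is then a class
$\eta\in[X,\Omega\Sigma U]_B$ with
$\sigma_*\eta=c_1c_2\cdots c_{n-1}\,\xi$. The adjoint of $\eta$ is the
required map.
\end{proof}

Next we realize fiberwise rational spectra by fiberwise finite ex-spaces.
Each step of the induction uses up one suspension. This is affordable
because each step also lowers the dimension of the bottom cells by one.

\begin{proposition}\label{prop2.2}
Let $P$ be a fiberwise spectrum. Suppose that the homotopy groups of its
fiber are finite dimensional rational vector spaces and vanish outside
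degrees $2,\dots,N$. Then
\[
P\simeq(\Sigma^\infty U)_\Q
\]
for some fiberwise finite ex-space $U$ with simply connected fiber.
\end{proposition}

\begin{proof}
We use induction on $N$. For $N=1$ we have $P=0$, and we take the fiber
of $U$ to be a point. For $N\geqslant2$ consider the cofiber sequence
\[
\Sigma^{-1}\tau_{\leqslant2}P\xrightarrow{\ k\ }\tau_{\geqslant3}P
\longrightarrow P .
\]
The fiber of $\tau_{\leqslant2}P$ has a single homotopy group, say
$\Q^r$. Such a fiberwise spectrum is determined by its local system of
homotopy groups, which is constant because $B$ is simply connected. Hence
\[
\Sigma^{-1}\tau_{\leqslant2}P\simeq(\Sigma^\infty\Sigma X)_\Q,
\qquad X=B\times\bigvee_{r}S^0 .
\]
The ex-space $X$ is compact, since $B$ is finite. By induction,
\[
\Sigma^{-1}\tau_{\geqslant3}P\simeq(\Sigma^\infty U')_\Q
\]
with $U'$ fiberwise finite and with simply connected fiber. By
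(\ref{eq2}) we may regard $k$ as an element of $\{X,U'\}_B\otimes\Q$. By
\ref{prop2.1}, there is an ex-map $\kappa\colon\Sigma X\to\Sigma U'$
whose rational stable class is a nonzero rational number times $k$.

Let $U$ be the fiberwise mapping cone of $\kappa$. Its fiber is obtained
from that of $\Sigma U'$ by attaching $r$ cells of dimension $2$, so it
is finite and simply connected. Multiplying $k$ by a nonzero rational
number does not change its cofiber. Therefore
$(\Sigma^\infty U)_\Q\simeq P$.
\end{proof}

\begin{proposition}\label{prop2.3}
Let $X$ be a compact ex-space whose fiber is simply connected and of
finite type, and let $N\geqslant2$. There are a fiberwise finite ex-space
$V$ and an ex-map $g\colon X\to V$ such that, for every map
$f\colon A\to B$, the induced map
\[
(f^*X)/A\to(f^*V)/A
\]
is injective on $H_i(\,\cdot\,;\Q)$ for $i\leqslant N$.
\end{proposition}

\begin{proof}
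Apply \ref{prop2.2} to obtain a fiberwise finite $U$ with
\[
(\Sigma^\infty U)_\Q\simeq\tau_{\leqslant N}(\Sigma^\infty X)_\Q .
\]
By (\ref{eq2}) and \ref{prop2.1} there is an ex-map
$h\colon\Sigma X\to\Sigma U$ whose rational stable class
\[
\bar h\colon(\Sigma^\infty X)_\Q\to(\Sigma^\infty U)_\Q
\]
is a nonzero rational number times the truncation map. The homotopy fiber
of $\bar h$ has fiberwise homotopy groups only in degrees greater than
$N$. Pulling back along $f$ and taking the homotopy colimit over $A$
preserves this property and preserves cofiber sequences. Hence $\bar h$
induces an injection
\begin{equation}\label{eq3}
\widetilde H_i((f^*X)/A;\Q)\to\widetilde H_i((f^*U)/A;\Q),
\qquad i\leqslant N.
\end{equation}

By James \cite{J}, $\Omega\Sigma U$ is naturally equivalent to the
telescope of the reduced products
\[
J_1(U)\to J_2(U)\to J_3(U)\to\cdots .
\]
Naturality makes this an equivalence of ex-spaces. As $X$ is compact, the
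adjoint $X\to\Omega\Sigma U$ of $h$ factors through an ex-map
$g\colon X\to J_j(U)$ for some $j$. Put $V=J_j(U)$. It is fiberwise
finite because $U$ is. Now $h$ is homotopic to the composition
\[
\Sigma X\xrightarrow{\Sigma g}\Sigma V\to\Sigma\Omega\Sigma U\to\Sigma U,
\]
so the injection (\ref{eq3}) factors through the homomorphism induced
by~$g$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theor3}]
We may assume $N\geqslant2$. Convert $E\to B$ into a fibration. Its fiber
$F$ is connected and of finite type. Let $X$ be its fiberwise unreduced
suspension, with one of the two poles as section. The fiber of $X$ is the
suspension of $F$, which is simply connected. The total space of $X$ is
the double mapping cylinder of
\[
B\longleftarrow E\longrightarrow B,
\]
which is finite. Thus \ref{prop2.3} applies to $X$.

Take $f\colon A\to B$ to be the map in (\ref{eq1}). Then $f^*X$ is the
fiberwise unreduced suspension of $Z\to A$, so $C=(f^*X)/A$ is the
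mapping cone of $Z\to A$. The space $T'=(f^*V)/A$ is finite, since a
fibration with finite base and finite fiber has finite total space. We
have a map $C\to T'$ which is injective in rational homology through
degree $N$. Let $T$ be the mapping cone of $A\to C\to T'$. It is finite,
and there is a map of cofiber sequences
\[
\begin{array}{ccccc}
A&\longrightarrow&C&\longrightarrow&\Sigma Z\\
\|&&\downarrow&&\downarrow\\
A&\longrightarrow&T'&\longrightarrow&T .
\end{array}
\]
Suppose $z\in\widetilde H_i(\Sigma Z;\Q)$ maps to zero in $T$, with
$i\leqslant N$. Its boundary in $\widetilde H_{i-1}(A;\Q)$ vanishes, so
$z$ comes from a class $y\in\widetilde H_i(C;\Q)$. The image of $y$ in
$T'$ comes from a class $a\in\widetilde H_i(A;\Q)$. By injectivity $y$ is
itself the image of $a$, and hence $z=0$.
\end{proof}

When $Z=\Omega K$, the ex-space $X$ in this proof is the fold map
$K\vee K\to K$, with fiber $\Sigma\Omega K$.

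\section{}\label{sec3}

It remains to pass from finite complexes to spheres. The first lemma is
classical, and we include its proof.

\begin{lemma}\label{lem3.1}
Let $T$ be a finite complex and $x\in H^n(T;\Z)$ with $n\geqslant2$. If
$n$ is odd, some nonzero multiple of $x$ is induced by a map $T\to S^n$.
If $n=2k$, some nonzero multiple of $x$ is the Euler class of a complex
vector bundle of rank $k$ over $T$.
\end{lemma}

\begin{proof}
For $n$ odd let $p\colon W\to K(\Z,n)$ be the fundamental class of $S^n$,
converted into a fibration. For $n=2k$ let $p$ be the pullback of
\[
(c_1,\dots,c_k)\colon BU(k)\to\prod_{i=1}^kK(\Z,2i)
\]
along the inclusion of the last factor; here $c_i$ denotes a Chern class.
In both cases the fiber $\Phi$ of $p$ is simply connected and has finite
homotopy groups. Let $\mu_m$ be a cellular self map of $K(\Z,n)$ of
degree $m$. Since $T$ is finite dimensional, it suffices to show that for
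every $q$ some $\mu_m$ with $m\neq0$ lifts to $W$ on the $q$-skeleton.

For a prime $\ell$, the ring $H^*(K(\Z,n);\Z/\ell)$ is generated by
Steenrod operations on the fundamental class. So $\mu_\ell$ induces zero
on its positive degree part. By induction on the order of a finite
abelian group $\pi$, some $\mu_{m'}$ with $m'\neq0$ induces zero on
$\widetilde H^*(K(\Z,n);\pi)$. Now suppose $\mu_m$ has been lifted on the
$q$-skeleton. The obstruction to the next step lies in
$H^{q+1}(K(\Z,n);\pi_q\Phi)$, and it is natural for cellular maps. It
therefore vanishes after precomposition with a suitable $\mu_{m'}$. This
lifts $\mu_{mm'}$ on the $(q+1)$-skeleton.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theor2} part \textup{(a)}]
Take $h\colon\Sigma Z\to T$ from Theorem~\ref{theor3} with $N=n+1$. Then
$h^*$ is onto on $H^{n+1}(\,\cdot\,;\Q)$. Choose $x\in H^{n+1}(T;\Z)$
such that $h^*x$ is rationally a nonzero number times the suspension
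of~$u$.

If $n$ is even, \ref{lem3.1} gives a map $T\to S^{n+1}$ inducing a
nonzero multiple of $x$. Let $g$ be the adjoint of
$\Sigma Z\to T\to S^{n+1}$.

If $n$ is odd, \ref{lem3.1} gives an oriented $S^n$-bundle over $T$ whose
Euler class is a nonzero multiple of $x$. Let
$\partial\colon\Omega T\to S^n$ be its connecting map. Since $\iota$
transgresses to the Euler class, $\partial^*\iota$ is, up to sign, the
cohomology suspension of that class. Let $g$ be the composition of the
adjoint $Z\to\Omega T$ of $h$ with $\partial$.
\end{proof}

Composing with $S^n\to\Omega S^{n+1}$ when $n$ is odd, we obtain the
following statement for both parities.

\begin{corollary}\label{cor3.2}
For $n\geqslant1$, the classes induced by maps $Z\to\Omega S^{n+1}$ span
$H^n(Z;\Q)$. \qed
\end{corollary}

\begin{proof}[Proof of Theorem~\ref{theor2} part \textup{(b)}]
Choose maps $g_i\colon Z\to J(S^{n_i})\simeq\Omega S^{n_i+1}$ whose
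classes form a basis of $\widetilde H^*(Z;\Q)$. Only finitely many $n_i$
lie below any given bound. Deform $g_i$ so that it is constant on the
$(n_i-1)$-skeleton, and regard it as a map to the monoid
$J(\bigvee_iS^{n_i})$. The product $g_1g_2g_3\cdots$ is a finite product
on each skeleton, so it defines a map
\[
Z\to J\Big(\bigvee_iS^{n_i}\Big)\simeq\Omega\Big(\bigvee_iS^{n_i+1}\Big).
\]
Its projection to $J(S^{n_i})$ is $g_i$. Its adjoint is therefore a
rational homology equivalence.
\end{proof}

Part (c) follows from part (b) by the theorem of McGibbon and Roitberg
\cite{MR}. We give the short $\varprojlim^1$ argument, because the
following observation is needed again in section~\ref{sec4}.

\begin{lemma}\label{lem3.3}
Let $\{G_n\}$ be a tower of groups and $G\to\varprojlim G_n$ a
homomorphism. If the image of $G$ has finite index in every $G_n$, then
$\varprojlim^1G_n$ is trivial.
\end{lemma}

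\begin{proof}
The images of the $G_m$ in $G_n$, for $m\geqslant n$, form a descending
chain of subgroups containing a fixed subgroup of finite index. The chain
stabilizes, so the tower satisfies the Mittag-Leffler condition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theor2} part \textup{(c)}]
Let $Y$ be connected with finitely generated homotopy groups, and put
$G_n=[\Sigma Z,P_nY]$. A phantom map $Z\to Y$ is null in every $P_nY$.
The classes with this property form the set $\varprojlim^1G_n$
\cite[IX.3]{BK}. By \ref{lem3.3} it is enough to show that $[\Sigma Z,Y]$
has image of finite index in each $G_n$.

The group $G_1$ is trivial, since $\Sigma Z$ is simply connected. For
$n\geqslant2$ there is an exact sequence
\[
H^{n-1}(Z;\pi_nY)\to G_n\to G_{n-1}.
\]
Let $\alpha\in\pi_nY$, and let $g\colon\Sigma Z\to S^n$ induce the
suspension of $u\in H^{n-1}(Z;\Z)$. The class of $\alpha g$ in $G_n$ is
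the image of $u\otimes\alpha$. By \ref{cor3.2}, these elements
$u\otimes\alpha$ generate a subgroup of finite index in the finitely
generated group $H^{n-1}(Z;\pi_nY)$. So the image of $[\Sigma Z,Y]$ meets
the kernel of $G_n\to G_{n-1}$ in a subgroup of finite index. Induction
on $n$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theor1}]
The space $\Omega K$ is the homotopy pullback of
$\ast\to K\leftarrow\ast$, so part (a) is a case of
Theorem~\ref{theor2}(c). The rational Hurewicz homomorphism of $\Omega K$
is injective \cite{MiM}. For each $n$ we can therefore choose $r_n$
classes in $H^n(\Omega K;\Q)$ dual to a basis of
$\pi_n(\Omega K)\otimes\Q$. Realize nonzero multiples of them by maps to
$Y_n$, using Theorem~\ref{theor2}(a). The rational homotopy of $Y_n$ is a
single copy of $\Q$ in degree $n$. Hence the product of all these maps is
an isomorphism on rational homotopy groups.
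\end{proof}

Here is why double loop spaces are excluded. A map
$\Omega^2S^{2n+1}\to S^{2n-1}$ of degree $m\neq0$ on the bottom cell
would make the double suspension injective on the $p$-torsion of
$\pi_*(S^{2n-1})$ for every prime $p$ not dividing $m$. For $n\geqslant2$
and every odd $p$, however, its kernel contains an element of order $p$
in $\pi_{2np-3}(S^{2n-1})$. This follows from the nonexistence of
elements of mod $p$ Hopf invariant one. See \cite{GM,I1} for phantom maps
out of iterated loop spaces.

\section{}\label{sec4}

In this section $X=\Omega K$, with $K$ a simply connected finite complex.
Wilkerson \cite{W} proved that the homotopy types of spaces having the
same Postnikov sections as $X$ are in bijection with
\[
{\varprojlim}^1\Aut(P_nX),
\]
where $\Aut$ denotes the group of homotopy classes of self equivalences.
Following McGibbon and M{\o}ller \cite{MM}, we show that this set is
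trivial by showing that $\Aut(X)$ has image of finite index in each
$\Aut(P_nX)$.

Fix $k\geqslant1$. Let $H$ be $H^k(X;\Z)$ modulo torsion, and let
$D\subset H$ consist of the classes which are rationally decomposable.
The ring $H^*(X;\Q)$ is free graded commutative, and $(H/D)\otimes\Q$ is
dual to $\pi_k(X)\otimes\Q$ \cite{MiM}. Let $\mathcal A_k$ be the group
of automorphisms of $H$ which are the identity on $D$. It is an extension
\[
0\to\Hom(H/D,D)\to\mathcal A_k\to GL(H/D)\to1 .
\]
Let $\Aut_k(X)$ consist of the self equivalences which act trivially on
$H^i(X;\Q)$ for $i<k$. These fix $D$, so they act on $H$ through
$\mathcal A_k$.

Our self equivalences all have the same form. Given maps
\[
X\xrightarrow{\ g\ }Y\xrightarrow{\ j\ }X
\]
with $Y$ a $(k-1)$-connected space, let $f=1\cdot(jg)$ be the loop
product of the identity with $jg$. Then
\begin{equation}\label{eq4}
f_*=1+j_*g_*\ \text{ on }\pi_*(X),\qquad
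f^*=1+g^*j^*\ \text{ on }H^i(X;\Q),\quad 0<i\leqslant k.
\end{equation}
The second formula holds because $j^*$ vanishes in positive degrees below
$k$. In particular $f$ acts trivially on $H^i(X;\Q)$ for $i<k$.

\begin{lemma}\label{lem4.1}
The image of $\Aut_k(X)$ in $\mathcal A_k$ contains a subgroup of finite
index in $\Hom(H/D,D)$.
\end{lemma}

\begin{proof}
Let $a+b=k$ with $a,b\geqslant1$. Suppose $u'\in H^a(X;\Z)$ and
$u''\in H^b(X;\Z)$ are induced, after suspension, by maps
$\Sigma X\to S^{a+1}$ and $\Sigma X\to S^{b+1}$. As in \cite[\S2]{G}, a
single suspension coordinate lets us apply these maps one after the
other:
\[
\Sigma(X\wedge X)\to S^{a+1}\wedge X\cong S^a\wedge\Sigma X
\to S^a\wedge S^{b+1}=S^{k+1}.
\]
Take the adjoint and precompose with the reduced diagonal
$X\to X\wedge X$. This gives $g\colon X\to\Omega S^{k+1}$ inducing
$\pm u'u''$. The reduced diagonal of a sphere of positive dimension is
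null homotopic, so $g$ is zero on homotopy groups.

For $\alpha\in\pi_k(X)$ let $j\colon\Omega S^{k+1}\to X$ be the loops on
the adjoint of $\alpha$. By (\ref{eq4}), $f$ is the identity on homotopy
groups, hence an equivalence, and it acts on $H$ by
\[
v\mapsto v\pm\langle v,\alpha\rangle\,u'u''.
\]
By \ref{cor3.2} the products $u'u''$ span $D\otimes\Q$. The resulting
elements therefore span $\Hom(H/D,D)\otimes\Q$.
\end{proof}

\begin{lemma}\label{lem4.2}
The image of $\Aut_k(X)$ in $GL(H/D)$ has finite index.
\end{lemma}

\begin{proof}
Let $\alpha_1,\dots,\alpha_r$ be a basis of $\pi_k(X)$ modulo torsion,
and put $Y=(Y_k)^r$. The space $Y_k$ has self maps of every degree. So by
Theorem~\ref{theor2}(a) there are an even integer $m\neq0$ and a map
$g\colon X\to Y$ sending $\alpha_l$ to $m$ times the $l$th generator of
$\pi_k(Y)=\Z^r$.

Let $M=(m_{il})$ be an integral $r\times r$ matrix with $\det(1+mM)=1$.
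Let $j\colon Y\to X$ be the loop product of maps $Y_k\to X$ representing
the elements $\sum_im_{il}\alpha_i$. For $k$ even these maps are obtained
by looping, as in \ref{lem4.1}. Then $f=1\cdot(jg)$ acts on $\pi_k(X)$
modulo torsion by the matrix $1+mM$. We claim that $f$ is a homotopy
equivalence.

Put $\psi=gj\colon Y\to Y$. The endomorphism $1+j_*g_*$ of $\pi_q(X)$ is
invertible if the endomorphism $1+\psi_*$ of $\pi_q(Y)$ is, with inverse
\[
1-j_*(1+\psi_*)^{-1}g_* .
\]
On $\pi_k(Y)$ we have $1+\psi_*=1+mM$, which is invertible. The other
homotopy groups of $Y$ are finite, so we may treat them one prime $p$ at
a time. They vanish if $k=1$, so assume $k\geqslant2$.

Suppose that $p$ is odd or $k$ is even. Then $Y_{(p)}$ is an H-space, and
its self map $1\cdot\psi$ induces $1+\psi_*$ on homotopy groups. This
self map is an automorphism on $H^k(Y;\Z_{(p)})$. The ring
$H^*(Y;\Z_{(p)})$ is the exterior algebra or the divided power algebra on
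that group, and it is torsion free. So $1\cdot\psi$ is an isomorphism in
cohomology, and therefore an equivalence.

Suppose that $p=2$ and $k$ is odd. Since $m$ is even, $\psi$ is zero on
$\widetilde H_*(Y;\Z/2)$. The telescope of $\psi$ is then simply
connected and mod $2$ acyclic, so its homotopy groups have no
$2$-torsion. Hence $\psi_*$ is nilpotent on the $2$-primary part of each
finite group $\pi_q(Y)$, and $1+\psi_*$ is invertible there.

This proves the claim. We have realized the level $m$ congruence subgroup
of $SL_r(\Z)$ on $\pi_k(X)$ modulo torsion. The dual of this lattice is
commensurable with $H/D$, and the lemma follows.
\end{proof}

\begin{proposition}\label{prop4.3}
For every $n$, the image of $\Aut(X)$ in $\Aut(P_nX)$ has finite index.
\end{proposition}

\begin{proof}
For $1\leqslant k\leqslant n+1$ let $\Gamma_k\subset\Aut(P_nX)$ be the
normal subgroup acting trivially on $H^i(P_nX;\Q)$ for $i<k$. Thus
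$\Gamma_1=\Aut(P_nX)$. The cohomology of $P_nX$ agrees with that of $X$
through degree $n$. So for $k\leqslant n$ the quotient
$\Gamma_k/\Gamma_{k+1}$ embeds in $\mathcal A_k$. By \ref{lem4.1} and
\ref{lem4.2}, the image of $\Aut_k(X)$ has finite index in $\mathcal A_k$,
and hence in $\Gamma_k/\Gamma_{k+1}$.

It remains to see that $\Gamma_{n+1}$ is finite. Rationally $P_nX$ is a
product of Eilenberg--Mac\,Lane spaces of degrees at most $n$, so every
element of $\Gamma_{n+1}$ rationalizes to the identity. Homotopy classes
of maps from $P_nX$ to $P_nX$, or to its rationalization, correspond to
classes of maps from the $(n+1)$-skeleton of $X$. That skeleton is a
finite complex, and rationalization is finite-to-one on homotopy classes
of maps from a finite complex to a nilpotent space of finite type
\cite[II.5]{HMR}. Thus $\Gamma_{n+1}$ is finite.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theor4}]
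By \ref{prop4.3} and \ref{lem3.3}, the set
$\varprojlim^1\Aut(P_nX)$ has one element. The result now follows from
Wilkerson's theorem.
\end{proof}

\end{document}
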